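\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\coker}{\mathrm{coker}}

\begin{document}

\title{Comparing knots by their finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite covers of knot complements are usually compared by their homology
groups, linking numbers, and twisted Alexander polynomials. We show that these
invariants, taken over all permutation representations of all degrees, do not
classify prime knots. They agree on arbitrarily large families of prime,
fibered knots whose groups have pairwise non-isomorphic profinite completions.
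The twisted Alexander polynomials of unitary representations also agree on
these families. Among composite knots, the polynomials of all linear
representations over all fields fail to determine the knot group.
\end{abstract}

A standard way to tell knots apart is to list the homomorphisms from their
groups to the symmetric group $S_n$, and to compute an abelian invariant of
each of the resulting covers. Homology groups and linking numbers have long
been used in this way \cite{Riley,Perko}, and more recently so have the twisted
Alexander polynomials of Lin and Wada \cite{Lin,Wada}. The polynomials of
permutation representations detect the unknot \cite{SW} and decide whether a
knot fibers \cite{FV:fibered}. Friedl and Vidussi assembled them into a
sequence of knot invariants, one for each $n$, and found that it separates all
mutants with at most 12 crossings \cite{FV:sequence}. This record raises two
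questions which, to our knowledge, have not been answered. In both, knots are
taken up to reflection and orientation, and the values of an invariant are
listed for each $n$ with their multiplicities.

\begin{question} Is a prime knot, or at least a prime fibered knot, determined
by the twisted Alexander polynomials of its permutation representations?
\label{qpoly}
\end{question}

\begin{question} Is a prime knot determined by the homology groups and linking
numbers of its finite covers, branched and unbranched? \label{qhom}
\end{question}

Let $-J$ denote an oriented knot $J$ with its orientation reversed. Let $K$ be
a satellite of $J$ with non-zero winding number, and let $K'$ be the satellite
of $-J$ with the same pattern. We say that $K'$ is obtained from $K$ by
{\em reversing a companion}. Let $\pi$ and $\pi'$ be the groups of $K$ and
$K'$. Our first three theorems hold for every such pair.

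\begin{theorem} For every $n$, there is a bijection
$\Hom(\pi,S_n) \to \Hom(\pi',S_n)$ which preserves the sizes of orbits and the
twisted Alexander polynomials, over $\Z$ and over every field. There is also a
bijection between conjugacy classes of homomorphisms with the same properties.
\label{thpoly}
\end{theorem}

\begin{theorem} The bijection $\Hom(\pi,S_n) \to \Hom(\pi',S_n)$ can be chosen
so that corresponding covers, branched or unbranched, have isomorphic integral
homology, and corresponding branch curves have equal linking numbers. In
particular, $\pi$ and $\pi'$ have the same number of subgroups with any given
finite index and any given abelianization. \label{thhom}
\end{theorem}

\begin{theorem} Let $G$ be $U(n)$, or $\GL_2(F)$ for a field $F$. There is a
bijection $\Hom(\pi,G) \to \Hom(\pi',G)$ which preserves Wada's twisted
Alexander polynomial. If $K = J_0 \# J$ and $K' = J_0 \# (-J)$, the same holds
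for $G = \GL_n(F)$, for every $n$ and every field $F$. \label{thlinear}
\end{theorem}

The fourth theorem shows that reversing a companion can nevertheless be
detected by finite quotients. Given $J$ and integers $m \ge 1$ and
$0 \le i \le m$, let $L_i$ be the connected sum of $m+i$ copies of $J$ and
$m-i$ copies of $-J$. Let $K_i$ be the $(3,1)$-cable of $L_i$, with winding
number 3.

\begin{theorem} There are a fibered knot $J$ and a finite group $G$ such that,
for every $m$, the groups of $K_0,\ldots,K_m$ have pairwise different numbers
of homomorphisms to $G$. The same is true of the groups of $L_0,\ldots,L_m$.
\label{thfinite}
\end{theorem}

Cables of non-trivial knots are prime \cite{Schubert}, and connected sums and
cables of fibered knots are fibered \cite{Simon,Stallings}. Each summand $J$ of
$L_i$ is a companion of $K_i$ with winding number 3, and for $i \ge 1$,
reversing it yields $K_{i-1}$. The four theorems therefore combine as follows.

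\begin{corollary} The answer to Questions~\ref{qpoly} and~\ref{qhom} is no.
There are arbitrarily many prime, fibered knots which share all of the
invariants in both questions, but whose groups have pairwise non-isomorphic
profinite completions.
\end{corollary}

Reversing a companion is the construction with which Kuperberg
\cite{Kuperberg} showed that quantum Lie group invariants do not classify
prime knots. Kania-Bartoszynska \cite{KB} had earlier applied the same
regluing to closed 3-manifolds. Kuperberg's argument uses an automorphism that
takes each representation to its dual, and Theorem~\ref{thlinear} adapts that
technique to torsion. For covers, the closest earlier result that we know is
the classical observation that $J \# J$ and $J \# (-J)$ have the same cyclic
branched covers (see \cite{BP}). It concerns composite knots and one cover of
each degree. To treat every cover of a prime knot, we replace the dualizing
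automorphism by a permutation that depends on the cover. The main point is to
choose it compatibly with both the infinite cyclic cover and a given deck
transformation.

Twisted Alexander polynomials are also a principal tool for extracting
topological information from the profinite completion of a 3-manifold group
\cite{BF,Liu}. The corollary shows that the list of these polynomials loses
some of that information. It does not conflict with work on recognizing knots
from their finite quotients, such as \cite{BS}, because our bijections need not
preserve the image of a homomorphism. All of our examples are satellites, and
we do not answer either question for hyperbolic knots.

\section{Companions and torsion}

The exterior of $K$ is a union $E = X \cup_T Y$, where $Y$ is the exterior of
$J$, $T = \partial Y$, and $X$ is the exterior of the pattern in its solid
torus. Reversing $J$ reverses both its meridian and its longitude. The exterior
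$E'$ of $K'$ is therefore obtained by regluing $Y$ to $X$ by an involution
$\iota$ of $T$ which acts by inversion on $\pi_1(T)$. Choose a fixed point of
$\iota$ as base point, and set
$$A = \pi_1(X), \qquad B = \pi_1(Y), \qquad P = \pi_1(T).$$
We use the same letter for an element of $P$ and for its images in $A$ and $B$.
By van Kampen's theorem, a homomorphism $\pi \to G$ is a pair of homomorphisms
$\alpha:A \to G$ and $\beta:B \to G$ such that
$$\beta(x) = \alpha(x) \quad \mbox{for } x \in P,$$
while a homomorphism $\pi' \to G$ is a pair $(\alpha,\beta')$ such that
$$\beta'(x) = \alpha(x)^{-1} \quad \mbox{for } x \in P.$$
If $\phi = (\phi_A,\phi_B):\pi \to \Z$ is the abelianization of $\pi$, then
that of $\pi'$ is $\phi' = (\phi_A,-\phi_B)$. Since $H_1(Y)$ is generated by
the meridian of $J$, we have
$$\phi(B) = \phi(P) = w\Z,$$
where $w \ne 0$ is the winding number.

If $K = J_0 \# J$, there is a second decomposition with all of these
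properties. In this one, $X$ and $Y$ are the exteriors of $J_0$ and $J$, $T$ is
a meridional annulus, $\iota$ reverses its core, $P \cong \Z$, and $w = 1$. We
call it the {\em annular case}. It is needed only for the second half of
Theorem~\ref{thlinear}.

Let $R$ be $\Z$ or a field. Let $M$ be a finite connected complex with a
non-zero homomorphism $\phi:\pi_1(M) \to \Z$ and a representation
$\rho:\pi_1(M) \to \GL_n(R)$. Then $g \in \pi_1(M)$ acts on $R[t^{\pm 1}]^n$ by
$t^{\phi(g)}\rho(g)$. Let $\Delta_j$ be the order of the $R[t^{\pm 1}]$-module
$H_j(M;R[t^{\pm 1}]^n)$. Let $\tau(M,\rho,\phi)$ be the Reidemeister torsion
over the field of fractions of $R[t^{\pm 1}]$, with the convention that it is
0 if the twisted chain complex is not acyclic over that field. We write
$\doteq$ for equality up to a unit of $R[t^{\pm 1}]$, and
$\rho^*(g) = (\rho(g)^{\top})^{-1}$ for the dual representation.

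We need two standard facts, due to Kitano \cite{Kitano} and to Kirk and
Livingston \cite{KL}; they are stated in this generality in
\cite[\S 3.1 and \S 3.4]{FV:survey}. If $M$ is a knot exterior, then
$\Delta_0 \ne 0$ and
\begin{equation}
\tau(M,\rho,\phi) \doteq \Delta_1/\Delta_0, \label{eqorder}
\end{equation}
and Poincar\'e duality gives
\begin{equation}
\tau(M,\rho^*,-\phi) \doteq \tau(M,\rho,\phi). \label{eqdual}
\end{equation}
Both $\Delta_1$ and $\tau$ are called the twisted Alexander polynomial in the
literature; $\tau$ is Wada's version. Theorem~\ref{thpoly} holds for both, and
Theorem~\ref{thlinear} concerns $\tau$.

\begin{lemma} Let $\rho = (\alpha,\beta)$ and $\rho' = (\alpha,\beta')$ be
representations of $\pi$ and $\pi'$ in $\GL_n(R)$. If $\beta'$ is conjugate to
$\beta^*$, then $\tau(E,\rho,\phi) \doteq \tau(E',\rho',\phi')$.
\label{ltorsion}
\end{lemma}

To see this, regard $T$ as a subspace of $X$, so that it carries the same local
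system in $E$ as in $E'$. Its twisted homology is that of the Koszul complex of
the commuting matrices $t^{\phi(x)}\alpha(x) - I$, where $x$ runs over a basis
of $P$. When $x$ is the meridian of $J$, this matrix has non-zero determinant,
because $w \ne 0$. Hence $T$ is acyclic over the field of fractions. By the
Mayer--Vietoris sequence, $E$ is acyclic if and only if $X$ and $Y$ both are,
and likewise for $E'$. The multiplicativity of torsion \cite{Milnor} now gives
\begin{align*}
\tau(E,\rho,\phi)\,\tau(T,\alpha,\phi_A)
 &\doteq \tau(X,\alpha,\phi_A)\,\tau(Y,\beta,\phi_B), \\
\tau(E',\rho',\phi')\,\tau(T,\alpha,\phi_A)
 &\doteq \tau(X,\alpha,\phi_A)\,\tau(Y,\beta',-\phi_B),
\end{align*}
where both sides of an equation vanish if its total space is not acyclic. The
right sides agree by equation~(\ref{eqdual}), and the torsion of $T$ is
non-zero. The lemma follows.

\section{Permutation representations}

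Fix $a \in S_n$ and let $C(a)$ be its centralizer. We will construct a
bijection
$$\Phi_a:\Hom(\pi,C(a)) \to \Hom(\pi',C(a)).$$
The case $a = 1$ gives the bijection of homomorphisms in
Theorems~\ref{thpoly} and~\ref{thhom}. The other cases are needed to count
conjugacy classes.

Let $\rho = (\alpha,\beta) \in \Hom(\pi,C(a))$, and let $\pi$ act on the set
$\Omega = \{1,\ldots,n\} \times \Z$ by
$$g(j,k) = (\rho(g)j,\,k+\phi(g)).$$
We call $k$ the {\em level} of the point $(j,k)$. Let $\mathcal B$ be the
partition of $\Omega$ into orbits of $B$, and call its members {\em blocks}.

\begin{lemma} There is a permutation $\sigma \in S_n$ with $\sigma^2 = 1$,
depending only on $a$, $\alpha|_P$, and $\mathcal B$, such that:
\begin{enumerate}
\item $\sigma a \sigma = a^{-1}$, and $\sigma\alpha(x)\sigma = \alpha(x)^{-1}$
for all $x \in P$.
\item The map $s(j,k) = (\sigma j,-k)$ takes blocks to blocks.
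\item If $a = 1$, then $\sigma$ fixes a point in each orbit of $\alpha(P)$.
\end{enumerate}
\label{lsigma}
\end{lemma}

For the proof, let the abelian group $H = P \times \Z \times \Z$ act on
$\Omega$. The first factor acts as above, the generator of the second acts by
$(j,k) \mapsto (aj,k)$, and the generator $t$ of the third acts by
$(j,k) \mapsto (j,k+1)$. The first factor preserves each block, and the other
two commute with $B$. Thus $H$ permutes the blocks.

From each $H$-orbit of blocks, select a block that meets level 0; this is
possible by applying a power of $t$. All levels in a selected block lie in
$\phi(B) = \phi(P)$, so every $P$-orbit in a selected block meets level 0. Now
let $O$ be an $H$-orbit of points. The blocks that meet $O$ form a single
$H$-orbit, so exactly one of them is selected. Its intersection with $O$ is a
union of $P$-orbits, and hence contains a point $\omega_O$ of level 0. We make
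these choices once and for all for each triple $(a,\alpha|_P,\mathcal B)$.
Define $s:\Omega \to \Omega$ by
$$s(h\omega_O) = h^{-1}\omega_O \quad \mbox{for } h \in H.$$
Because $H$ is abelian, $s$ is well-defined, $s^2 = 1$, and $sh = h^{-1}s$ for
all $h \in H$.

Each element of $H$ shifts all levels by a constant, and each $\omega_O$ has
level 0, so $s$ negates levels. Since also $st = t^{-1}s$, it has the form
$s(j,k) = (\sigma j,-k)$ with $\sigma^2 = 1$. Property 1 is the relation
$sh = h^{-1}s$ for the first two factors of $H$. For property 2, let $Q$ be a
selected block and let $H_Q \subseteq H$ be its stabilizer. A point
$h\omega_O$ lies in $Q$ if and only if $\omega_O \in Q$ and $h \in H_Q$.
Therefore $s(Q) = Q$, and $s(hQ) = h^{-1}Q$ for every $h$. Finally, if $a = 1$,
then each $O$ is the product of an orbit of $\alpha(P)$ with $\Z$, and $\sigma$
fixes the first coordinate of $\omega_O$. This proves Lemma~\ref{lsigma}.

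Now set $\beta' = \sigma\beta\sigma$ and
$$\Phi_a(\rho) = \rho' = (\alpha,\beta').$$
By property 1, $\rho'$ is a homomorphism from $\pi'$. The image of $\beta'$
commutes with $\sigma a \sigma = a^{-1}$, so $\rho'$ takes values in $C(a)$.
Let $\pi'$ act on $\Omega$ by means of $\rho'$ and $\phi'$. An element
$b \in B$ then acts by
$$(j,k) \mapsto (\sigma\beta(b)\sigma j,\,k-\phi_B(b)),$$
which is its old action conjugated by $s$. By property 2, the partition into
$B$-orbits is still $\mathcal B$. Thus $\rho'$ determines $\alpha$ and
$\mathcal B$, hence $\sigma$, hence $\rho$; that is, $\Phi_a$ is injective.
Exchanging the roles of $K$ and $K'$ gives an injection in the other direction.
Both sets are finite, so $\Phi_a$ is a bijection.

The groups $\pi$ and $\pi'$ are each generated by the images of $A$ and $B$,
and neither the $A$-orbits nor the $B$-orbits in $\Omega$ have changed.
Therefore $\pi$ and $\pi'$ have the same orbits in $\Omega$, and so also in
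$\{1,\ldots,n\}$. Regard permutations as matrices over $R$. Then
$R[t^{\pm 1}]^n$ is the free $R$-module on $\Omega$, and the twisted homology
group $H_0$ is the free $R$-module on the set of orbits, with $t$ acting by the
shift. It follows that $\rho$ and $\rho'$ have the same $\Delta_0$. Permutation
matrices are orthogonal, so $\beta^* = \beta$, and Lemma~\ref{ltorsion} shows
that they have the same $\tau$. By equation~(\ref{eqorder}), they have the same
$\Delta_1$.

To pass to conjugacy classes we use Burnside's lemma, as is usual in the
enumeration of covers \cite{Mednykh}. Say that two homomorphisms to $S_n$, from
either group, have the same {\em type} if they have the same orbit sizes and
the same $\Delta_0$ and $\Delta_1$ for every $R$. The type is invariant under
conjugation. The number of conjugacy classes of a given type in
$\Hom(\pi,S_n)$ is therefore
$$\frac{1}{n!} \sum_{a \in S_n}
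 \bigl|\{\rho \in \Hom(\pi,C(a)) \mbox{ of that type}\}\bigr|.$$
Every $\Phi_a$ preserves types, so each term is unchanged when $\pi$ is
replaced by $\pi'$. This proves Theorem~\ref{thpoly}.

For Theorem~\ref{thhom}, let $\rho' = \Phi_1(\rho)$. Since the orbits of $\rho$
and $\rho'$ agree, the components of their covers $\tilde E$ and $\tilde E'$
correspond, and the following argument applies to each component. Write
$\tilde E = \tilde X \cup_{\tilde T} \tilde Y$, where the three pieces may be
disconnected. The permutation $\sigma$ identifies the cover of $Y$ defined by
$\beta'$ with $\tilde Y$. Thus $\tilde E'$ is obtained by regluing $\tilde Y$
to $\tilde X$ by the lift $\tilde\iota$ of $\iota$ that acts as $\sigma$ on the
fiber over the base point. By property 3, $\tilde\iota$ preserves each
component of $\tilde T$. The first homology of such a component is a subgroup
of $P$. Hence $\tilde\iota$ acts as $1$ on $H_0(\tilde T)$ and as $-1$ on
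$H_1(\tilde T)$.

Let $f_j:H_j(\tilde T) \to H_j(\tilde X) \oplus H_j(\tilde Y)$ be the maps in
the Mayer--Vietoris sequence of $\tilde E$, and let $f'_j$ be those of
$\tilde E'$. Then $f'_0 = f_0$ and $f'_1 = (1 \oplus -1) \circ f_1$. The exact
sequence
$$0 \to \coker\, f_1 \to H_1(\tilde E) \to \ker f_0 \to 0$$
splits because $\ker f_0$ is free abelian, and so does its counterpart for
$\tilde E'$. The map $1 \oplus -1$ therefore extends to an isomorphism
\begin{equation}
H_1(\tilde E) \cong H_1(\tilde E') \label{eqhom}
\end{equation}
which commutes with the maps from $H_1(\tilde X)$. In particular, it commutes
with the maps from the first homology of the common boundary
$\partial\tilde E = \partial\tilde E' \subset \tilde X$. The groups $H_2$ also
agree, because they are free and both Euler characteristics vanish.

The branched cover $\Sigma$ is obtained by filling each boundary torus of
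$\tilde E$ along a curve $m_j$ that covers the meridian of $K$, and the cores
of the fillings are the branch curves $c_j$. Thus $H_1(\Sigma)$ is the quotient
of $H_1(\tilde E)$ by the classes $[m_j]$, and it determines $H_2(\Sigma)$ by
duality. The linking number of distinct branch curves $c_j$ and $c_k$ is
defined when both are rationally null-homologous. It is then the unique
$\ell \in \Q$ such that $[c_j] = \ell\,[m_k]$ in
$$H_1(\Sigma - c_k;\Q) = H_1(\tilde E;\Q)/\langle [m_l] : l \ne k \rangle.$$
Here $c_j$ is represented by a curve on $\partial\tilde E$, and the same curve
serves for both covers. All of these data are preserved by the
isomorphism~(\ref{eqhom}). Lastly, each subgroup of index $n$ is the stabilizer
of $1$ for exactly $(n-1)!$ transitive homomorphisms to $S_n$, and its
abelianization is $H_1(\tilde E)$. This proves Theorem~\ref{thhom}.

\section{Linear representations}

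Let $G$ be $U(n)$ or $\GL_n(F)$. Call a homomorphism $\gamma:P \to G$
{\em symmetric} if there is an $S \in G$ such that
$$S\gamma(x)^{\top}S^{-1} = \gamma(x) \quad \mbox{for all } x \in P,$$
and fix one such $S$ for each symmetric $\gamma$. Suppose that
$\alpha:A \to G$ has a symmetric restriction to $P$. The formula
$$\beta' = S\beta^*S^{-1}$$
defines a bijection of $\Hom(B,G)$ with itself. For $x \in P$, we have
$\beta(x) = \alpha(x)$ if and only if $\beta'(x) = \alpha(x)^{-1}$. Thus
$(\alpha,\beta) \mapsto (\alpha,\beta')$ is a bijection from the extensions of
$\alpha$ over $\pi$ to its extensions over $\pi'$. It preserves $\tau$ by
Lemma~\ref{ltorsion}.

It remains to check that every $\gamma$ is symmetric in the cases of
Theorem~\ref{thlinear}. If $G = U(n)$, then $\gamma(x) = WD(x)W^{-1}$, with $W$
unitary and every $D(x)$ diagonal, and we can take $S = WW^{\top}$. If
$G = \GL_2(F)$, then the matrices $\gamma(x)$ are all polynomials in one
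matrix, because the centralizer of a non-scalar $2 \times 2$ matrix is the
algebra that it generates. In the annular case, they are all powers of one
matrix, whatever $n$ may be. Since a square matrix over a field is similar to
its transpose, $\gamma$ is symmetric in these two cases as well. This proves
Theorem~\ref{thlinear}.

Two commuting $3 \times 3$ matrices need not be simultaneously similar to their
transposes. For this reason, the argument does not cover all linear
representations of the prime knots $K_i$, although it does cover all linear
representations of the composite knots $L_i$.

\section{Finite quotients}

Let $G$ be a finite group and let $g \in G$. For an oriented knot $J$, let
$N_J(g)$ be the number of homomorphisms from its group to $G$ that take a fixed
oriented meridian to $g$. The abelianization provides one of them, so
$N_J(g) \ge 1$. Moreover,
$$N_{-J}(g) = N_J(g^{-1}), \qquad N_{J_1 \# J_2}(g) = N_{J_1}(g)N_{J_2}(g).$$

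\begin{lemma} There are a fibered knot $J$, a finite group $G$ of order prime
to 3, and an element $g \in G$ such that $N_J(g) \ne N_J(g^{-1})$.
\label{lasym}
\end{lemma}

We first find a knot $J_0$ which satisfies the inequality but need not be
fibered. If $M$ is a $\Z[t^{\pm 1}]$-module, let $\overline{M}$ be the same
group with $t$ acting as $t^{-1}$. It is well known that the Alexander module
of a knot can differ from its conjugate in this sense \cite{Hillman}. We give
an example in which the difference survives in a finite quotient. Let
$$C = \begin{pmatrix} 0 & 1 & 0 \\ 0 & 0 & 5 \\ 0 & 0 & 0 \end{pmatrix},
\qquad D = 2I + C, \qquad
V = \begin{pmatrix} 0 & D \\ D^{\top} - I & 0 \end{pmatrix}.$$
Since $V - V^{\top}$ is the standard symplectic matrix, $V$ is a Seifert matrix
of a knot $J_0$. With a suitable orientation, its Alexander module $\mathcal A$
is presented by $tV - V^{\top}$, so that
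$$\mathcal A = \coker\bigl(tD - (D-I)\bigr) \oplus
 \coker\bigl(t(D^{\top}-I) - D^{\top}\bigr).$$
Both $D$ and $D - I$ are invertible modulo 25. Hence
$M = \mathcal A/25\mathcal A$ is $(\Z/25)^3 \oplus (\Z/25)^3$, with $t$ acting
as $W \oplus (W^{\top})^{-1}$, where $W = I - D^{-1}$. Modulo 5, the only
eigenvalue of $W$ is 3 and the only eigenvalue of $W^{-1}$ is 2. In particular,
$t^4$ is unipotent modulo 5, so the order of $t$ on $M$ has no prime factors
other than 2 and 5.

The largest submodule on which $t - 3$ is nilpotent is the first summand in
$M$, and the second summand in $\overline{M}$. If $M$ and $\overline{M}$ were
isomorphic, then $W$ would be similar to $W^{\top}$ over $\Z/25$, and
$C = (I-W)^{-1} - 2I$ would be similar to $C^{\top}$. But the second basis
vector $v$ satisfies $C^2v = 0$ and $Cv \not\equiv 0 \pmod 5$, and there is no
such vector for $C^{\top}$. Indeed,
$$C^{\top}(v_1,v_2,v_3) = (0,v_1,5v_2), \qquad
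(C^{\top})^2(v_1,v_2,v_3) = (0,0,5v_1),$$
and if the second vector vanishes modulo 25, then the first vanishes modulo 5.
Thus $M \not\cong \overline{M}$.

It follows that some submodule $M_0 \subseteq M$ satisfies
$$|\Hom(M,M_0)| \ne |\Hom(\overline{M},M_0)|,$$
where the homomorphisms are those of $\Z[t^{\pm 1}]$-modules. Otherwise, by
induction on $|M_0|$, the two modules would have equally many surjections onto
each submodule $M_0$, and a surjection $\overline{M} \to M$ would be an
isomorphism. Let $r$ be the order of $t$ on $M$ and let
$G = M_0 \rtimes \Z/r$, where the generator $g$ of $\Z/r$ acts as $t$. The
order of $G$ is prime to 3. A homomorphism from the group of $J_0$ to $G$
factors through the maximal metabelian quotient $\mathcal A \rtimes \Z$, in
which the meridian generates $\Z$, and it takes $\mathcal A$ into $M_0$.
Therefore
$$N_{J_0}(g) = |\Hom(M,M_0)| \ne |\Hom(\overline{M},M_0)| = N_{J_0}(g^{-1}).$$

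To make the knot fibered, we use the familiar periodicity of these counts under
twisting. Write $J_0$ as the closure of a braid on $d$ strands. For
$h \in G$, the number $N_{J_0}(h)$ counts the tuples in $G^d$ with first entry
$h$ that are fixed by the Artin action of the braid. Choose an even $e > 0$
such that the $e$th power of each standard generator $b_j$ of the braid group
acts trivially on the finite set $G^d$. Replace every letter $b_j^{-1}$ of the
braid by $b_j^{e-1}$. This changes neither the permutation of the strands nor
the action on $G^d$. The closure of the new braid is therefore a knot $J$ with
$N_J = N_{J_0}$. Since the braid is positive, $J$ is fibered \cite{Stallings}.
This proves Lemma~\ref{lasym}.

With this choice of $J$ and $G$, put $u_h = N_J(h)$ and $v_h = N_J(h^{-1})$.
The number of homomorphisms from the group of $L_i$ to $G$ is
$$\sum_{h \in G} u_h^{m+i}v_h^{m-i}
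 = \sum_{h \in G} (u_hv_h)^m \cosh\bigl(i \log(u_h/v_h)\bigr),$$
where we have averaged the terms for $h$ and $h^{-1}$. Every term on the right
is non-decreasing in $i \ge 0$, and the term $h = g$ is strictly increasing.
The numbers for $L_0,\ldots,L_m$ are therefore distinct. The group of $K_i$ is
obtained from that of $L_i$ by adjoining a generator $y$ and the relation
$y^3 = \mu\lambda^3$, where $\mu$ and $\lambda$ are the meridian and longitude
of $L_i$. Every element of $G$ has exactly one cube root, so the groups of
$K_i$ and $L_i$ have equally many homomorphisms to $G$. This proves
Theorem~\ref{thfinite}.

If we do not ask for fibered knots, we can also make the examples
indistinguishable by solvable quotients. Take $J$ to be the Conway knot. Its
Alexander polynomial is trivial, so the commutator subgroup of its group $B$ is
perfect, and every homomorphism $\beta$ from $B$ to a solvable group has cyclic
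image. For solvable targets, $(\alpha,\beta) \mapsto (\alpha,\beta^{-1})$ is
then a bijection that preserves images. On the other hand, a computer search of
Kuperberg \cite{Kuperberg} shows that, for $g$ of order 11 in the Mathieu group
$M_{11}$, the numbers of surjections $B \to M_{11}$ that take the meridian to
$g$ and to $g^{-1}$ are different. By induction on subgroups,
$N_J(g) \ne N_J(g^{-1})$ for some subgroup $G \subseteq M_{11}$ containing $g$.
The order of $G$ is prime to 7, so the argument above distinguishes the
$(7,1)$-cables of the knots $L_i$. This variation is the only statement in the
paper that relies on a computer.

\begin{thebibliography}{99}

\bibitem{BS} I. Biswas and S. Singh, {\em Recognizing oriented knots from
finite quotients with one marked element}, arXiv:2610.13260.

\bibitem{BF} M. Boileau and S. Friedl, {\em The profinite completion of
3-manifold groups, fiberedness and the Thurston norm}, arXiv:1505.07799.

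\bibitem{BP} M. Boileau and L. Paoluzzi, {\em On cyclic branched coverings of
prime knots}, J. Topol. {\bf 1} (2008), 557--583.

\bibitem{FV:sequence} S. Friedl and S. Vidussi, {\em Nontrivial Alexander
polynomials of knots and links}, Bull. London Math. Soc. {\bf 39} (2007),
614--622.

\bibitem{FV:survey} S. Friedl and S. Vidussi, {\em A survey of twisted
Alexander polynomials}, in The Mathematics of Knots, Springer, 2011;
arXiv:0905.0591.

\bibitem{FV:fibered} S. Friedl and S. Vidussi, {\em Twisted Alexander
polynomials detect fibered 3-manifolds}, Ann. of Math. {\bf 173} (2011),
1587--1643.

\bibitem{Hillman} J. Hillman, {\em Algebraic Invariants of Links}, 2nd ed.,
World Scientific, 2012.

\bibitem{KB} J. Kania-Bartoszynska, {\em Examples of different 3-manifolds with
the same invariants of Witten and Reshetikhin--Turaev}, Topology {\bf 32}
(1993), 47--54.

\bibitem{KL} P. Kirk and C. Livingston, {\em Twisted Alexander invariants,
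Reidemeister torsion, and Casson--Gordon invariants}, Topology {\bf 38} (1999),
635--661.

\bibitem{Kitano} T. Kitano, {\em Twisted Alexander polynomial and Reidemeister
torsion}, Pacific J. Math. {\bf 174} (1996), 431--442.

\bibitem{Kuperberg} G. Kuperberg, {\em Detecting knot invertibility}, J. Knot
Theory Ramifications {\bf 5} (1996), 173--181; arXiv:q-alg/9712048.

\bibitem{Lin} X.-S. Lin, {\em Representations of knot groups and twisted
Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) {\bf 17} (2001), 361--380.

\bibitem{Liu} Y. Liu, {\em Finite-volume hyperbolic 3-manifolds are almost
determined by their finite quotient groups}, arXiv:2011.09412.

\bibitem{Mednykh} A. Mednykh, {\em Counting conjugacy classes of subgroups in a
finitely generated group}, J. Algebra {\bf 320} (2008), 2209--2217.

\bibitem{Milnor} J. Milnor, {\em Whitehead torsion}, Bull. Amer. Math. Soc.
{\bf 72} (1966), 358--426.

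\bibitem{Perko} K. Perko, {\em On the classification of knots}, Proc. Amer.
Math. Soc. {\bf 45} (1974), 262--266.

\bibitem{Riley} R. Riley, {\em Homomorphisms of knot groups on finite groups},
Math. Comp. {\bf 25} (1971), 603--619.

\bibitem{Schubert} H. Schubert, {\em Knoten und Vollringe}, Acta Math. {\bf 90}
(1953), 131--286.

\bibitem{SW} D. Silver and S. Williams, {\em Twisted Alexander polynomials
detect the unknot}, Algebr. Geom. Topol. {\bf 6} (2006), 1893--1901.

\bibitem{Simon} J. Simon, {\em Fibered knots in homotopy 3-spheres}, Proc.
Amer. Math. Soc. {\bf 58} (1976), 325--328.

\bibitem{Stallings} J. Stallings, {\em Constructions of fibred knots and
links}, Proc. Sympos. Pure Math. {\bf 32}, Part 2 (1978), 55--60.

\bibitem{Wada} M. Wada, {\em Twisted Alexander polynomial for finitely
presentable groups}, Topology {\bf 33} (1994), 241--256.

\end{thebibliography}

\end{document}
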